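# Optimal rates for offline KL-regularized games, and the exact price of dropping pessimism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen and Jiang showed that the equilibrium of a least-squares payoff estimate has duality gap $O((\eta+\eta^3)C\log N/n)$. Here $\eta^{-1}$ is the regularization strength, $C$ is the unilateral concentrability, and $N$ is the size of the function class. Under the same assumptions, we replace $\eta+\eta^3$ by $\eta^2/\log(1+\eta)$ for their algorithm and prove that this is tight. We then show that a pessimistic algorithm achieves the factor $\eta$, and that it is minimax optimal for every regularization strength. The upper bound for pessimism extends to Markov games. There, the pessimism-free algorithm can need $e^{\Omega(\eta)}$ samples even at horizon two.

## 1. Setting and known results

We use the model of [1]. A context $x\sim\rho$ is drawn, and the players choose actions $a\sim\mu(\cdot|x)$ and $b\sim\nu(\cdot|x)$ from a finite set. Policies are supported within the support of a reference policy $\pi_0$. Write $P^{\mu,\nu}$ for the law of $z=(x,a,b)$. For a bounded payoff $g$, let
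$$
J_g(\mu,\nu)=\mathbb E_{P^{\mu,\nu}}\Big[g(z)-\frac1\eta\log\frac{\mu(a|x)}{\pi_0(a|x)}+\frac1\eta\log\frac{\nu(b|x)}{\pi_0(b|x)}\Big].
$$
This game has a unique equilibrium $(\mu_g,\nu_g)$, with value $v_g$. A star denotes quantities for the true payoff $g^\star$. The duality gap is
$$
\mathrm{Gap}(\mu,\nu)=\max_{\tilde\mu}J^\star(\tilde\mu,\nu)-\min_{\tilde\nu}J^\star(\mu,\tilde\nu).
$$

The learner knows a class $\mathcal G\ni g^\star$ of at most $N$ functions with values in $[-1,1]$. It sees $n$ i.i.d. pairs $(z_i,Y_i)$, where $z_i\sim\rho\times\pi_{\rm b}$ and $Y_i=g^\star(z_i)+\xi_i$. The noise is conditionally 1-sub-Gaussian.

Let $\mathcal U$ be the set of *unilateral laws* $P^{\mu,\nu^\star}$ and $P^{\mu^\star,\nu}$. With the convention $0/0=0$, put
$$
\|f\|_{\rm b}^2=\mathbb E_{\rho\times\pi_{\rm b}}f^2,\qquad
\|f\|_{\mathcal U}^2=\sup_{P\in\mathcal U}\mathbb E_Pf^2,\qquad
D^2(z)=\sup_{g,g'\in\mathcal G}\frac{(g(z)-g'(z))^2}{\|g-g'\|_{\rm b}^2}.
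$$
The coverage assumption of [1] is $\|D\|_{\mathcal U}^2\le C$. We call such a problem an *$(N,C)$-instance*.

To my knowledge, the best previous results are the following.

- **Zero-sum contextual games.** Ye et al. [2] obtained $\tilde O(n^{-1/2})$ with pessimism. The main theorem of [1] gives $O((\eta+\eta^3)C\log(N/\delta)/n)$ without pessimism. Nayak et al. [3] obtain linear dependence on $\eta$, but with online exploration.
- **Zero-sum Markov games.** Chen et al. [4] obtain $\tilde O(\eta H^5C\log(N/\delta)/n)$ from $n$ trajectories, without pessimism. They require a side condition that implies $\eta\le 1/(4H^2)$.
- **General-sum games with $m$ players.** Chen and Zhang [5] obtain $\tilde O(m\eta e^{\eta m}C_{\rm ref}\log(N/\delta)/n)$. Here $C_{\rm ref}$ bounds the density ratios of unilateral deviations from the reference policy.
- **One player.** Zhao et al. [6] showed that pessimism gives a rate of order $\eta/n$ under single-policy coverage. They also proved a lower bound in terms of density-ratio coverage; see also [7].

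## 2. New results

Let $\ell=\log(2N/\delta)$ and $L(g)=\sum_i(g(z_i)-Y_i)^2$. Let $\hat g$ minimize $L$ over $\mathcal G$, and put
$$
\mathcal V=\{g\in\mathcal G:L(g)\le L(\hat g)+2\ell\}.
$$
We study two algorithms.

- **Plug-in**, which is Algorithm 1 of [1], outputs $(\mu_{\hat g},\nu_{\hat g})$.
- **Pessimism** outputs $(\mu_{\underline g},\nu_{\overline g})$, where $\underline g(z)=\min_{g\in\mathcal V}g(z)$ and $\overline g(z)=\max_{g\in\mathcal V}g(z)$.

Solving a lower game and an upper game is a standard design [8, 9]. Its fast-rate analysis is new. Define
$$
M(\tau)=\min\{\eta\tau,\sqrt\tau\},\qquad \omega=\frac{\eta}{\log(1+\eta)}.
$$

**Theorem 1 (upper bounds).** Let $\eta>0$ and $\tau=\min\{1,C\ell/n\}$. On every $(N,C)$-instance, with probability at least $1-\delta$:

- (a) Pessimism has $\mathrm{Gap}\le128\,M(\tau)$. In particular, $\mathrm{Gap}\le128\,\eta C\log(2N/\delta)/n$.
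- (b) Plug-in has $\mathrm{Gap}\le224\min\{1,\omega M(\tau)\}$.

**Theorem 2 (lower bounds).** There is an absolute constant $c>0$ such that the following holds. Let $\eta>0$, $C\ge16$, $N\ge4$, and $\tau_0=C\log N/n\le1$. For each algorithm below, there is an $(N,C)$-instance with three actions on which the stated bound holds with probability at least $1/3$.

- (a) Any algorithm has $\mathrm{Gap}\ge cM(\tau_0)$.
- (b) Plug-in, with any tie-breaking rule, has $\mathrm{Gap}\ge c\min\{1,\omega M(\tau_0)\}$.
- (c) Suppose $\eta\ge1000$. Any algorithm whose output at $x$ is $\Phi(\hat g(x,\cdot,\cdot),\pi_0(\cdot|x))$, for a map $\Phi$ that may depend on $\eta,n,N,C$, has $\mathrm{Gap}\ge c\min\{\omega\eta\tau_0,\,1/(\eta\log\eta)\}$.

At constant confidence, these theorems determine both the minimax rate and the worst-case rate of Plug-in up to absolute constants. For $\eta\ge2$ and $n\ge\eta^2C\log N$, they read as follows.

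| | Gap, in units of $C\log N/n$ |
|---|---|
| Previous bound [1] | $O(\eta^3)$ |
| Plug-in, worst case | $\Theta(\eta^2/\log\eta)$ |
| Minimax rate, attained by Pessimism | $\Theta(\eta)$ |

Part (c) shows that context-wise post-processing cannot remove the loss of $\eta/\log\eta$. This includes changing the temperature, and running the self-play algorithm of [1] for any fixed number of steps. Part (a) is a standard Fano argument in the spirit of [6], adapted to $D^2$-coverage.

Section 6 gives a bound for Markov games that holds for every $\eta$, together with an exponential lower bound for the algorithm of [4]. Section 7 treats general-sum games.

## 3. Tools

### 3.1 Regression

The following lemma is standard.

**Lemma 3.** With probability at least $1-\delta$, we have $g^\star\in\mathcal V$, and every $g\in\mathcal V$ satisfies $\|g-g^\star\|_{\rm b}^2\le16\ell/n$. On this event, $|g-g^\star|\le4\sqrt{\ell/n}\,D$ pointwise for all $g\in\mathcal V$.

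*Proof.* Fix $g$. Put $f=g-g^\star$ and
$$
Z=L(g)-L(g^\star)=\sum_i\big(f(z_i)^2-2\xi_if(z_i)\big).
$$
Sub-Gaussianity gives $\mathbb Ee^{-Z/2}\le1$ and
$$
\mathbb Ee^{-Z/4}\le\big(\mathbb Ee^{-f^2/8}\big)^n\le e^{-3n\|f\|_{\rm b}^2/32}.
$$
The last step uses $e^{-u}\le1-3u/4$ on $[0,1/2]$. By Markov's inequality and a union bound, with probability at least $1-\delta$ every $g$ satisfies
$$
Z>-2\ell\qquad\text{and}\qquad Z>\tfrac38n\|f\|_{\rm b}^2-4\ell .
$$
The first inequality gives $g^\star\in\mathcal V$. Every $g\in\mathcal V$ has $Z\le2\ell$, so the second gives the norm bound. ∎

### 3.2 Elementary inequalities

For laws $P,R$ with densities $p,r$, let $\mathrm{Hel}(P,R)=\|\sqrt p-\sqrt r\|_2$. This is a metric, and $\mathrm{Hel}^2\le\mathrm{KL}$. Cauchy–Schwarz gives
$$
|\mathbb E_Pf-\mathbb E_Rf|\le\mathrm{Hel}(P,R)\Big(\sqrt{\mathbb E_Pf^2}+\sqrt{\mathbb E_Rf^2}\Big).\tag{1}
$$
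Since $p-r\le2\sqrt p(\sqrt p-\sqrt r)$, there is also a one-sided version that needs no moment under $R$:
$$
\mathbb E_Pf-\mathbb E_Rf\le2\,\mathrm{Hel}(P,R)\sqrt{\mathbb E_Pf^2}\qquad\text{if }f\ge0.\tag{2}
$$
The logarithmic mean lies between the geometric and arithmetic means. Hence
$$
(p-r)^2\le\frac{p+r}2\,(p-r)\log\frac pr,\qquad\qquad \omega\ge\sqrt{1+\eta}.\tag{3}
$$

### 3.3 An identity for crossed equilibria

We use two facts. The first is the Gibbs variational identity:
$$
\begin{aligned}
J_g(\mu,\nu_g)&=v_g-\eta^{-1}\mathrm{KL}(P^{\mu,\nu_g}\|P^{\mu_g,\nu_g}),\\
J_g(\mu_g,\nu)&=v_g+\eta^{-1}\mathrm{KL}(P^{\mu_g,\nu}\|P^{\mu_g,\nu_g}).
\end{aligned}\tag{4}
$$
The second holds because the log-likelihood ratio splits between the players:
$$
\mathrm{KL}(P^{\mu,\nu}\|P^{\tilde\mu,\tilde\nu})=\mathrm{KL}(P^{\mu,\nu}\|P^{\tilde\mu,\nu})+\mathrm{KL}(P^{\mu,\nu}\|P^{\mu,\tilde\nu}).\tag{5}
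$$

Here and in Section 4, $e$ is a bounded function and $\sigma=\|e\|_{\mathcal U}$. A prime denotes quantities for the payoff $g'=g^\star-e$. Put
$$
P^\star=P^{\mu^\star,\nu^\star},\qquad P'=P^{\mu',\nu'},\qquad P_1=P^{\mu',\nu^\star},\qquad P_2=P^{\mu^\star,\nu'}.
$$
The crossed laws $P_1$ and $P_2$ both lie in $\mathcal U$. The next lemma is a KL form of the skew-symmetry argument in [1].

**Lemma 4.** Let $S=\mathrm{KL}(P_1\|P_2)+\mathrm{KL}(P_2\|P_1)$. Then
$$
S=\eta\,(\mathbb E_{P_2}e-\mathbb E_{P_1}e)\le\min\{\eta^2\sigma^2,\,2\eta\sigma\}.
$$

*Proof.* By (4),
$$
\begin{aligned}
\eta\,[J^\star(\mu^\star,\nu')-J^\star(\mu',\nu^\star)]&=\mathrm{KL}(P_2\|P^\star)+\mathrm{KL}(P_1\|P^\star),\\
\eta\,[J'(\mu',\nu^\star)-J'(\mu^\star,\nu')]&=\mathrm{KL}(P_1\|P')+\mathrm{KL}(P_2\|P').
\end{aligned}
$$
Add the two lines. The left sides sum to $\eta(\mathbb E_{P_2}e-\mathbb E_{P_1}e)$, and the right sides sum to $S$ by (5). This proves the identity and the bound $S\le2\eta\sigma$.

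By (3) and Cauchy–Schwarz,
$$
\mathbb E_{P_2}e-\mathbb E_{P_1}e\le\sqrt S\,\sqrt{\tfrac12(\mathbb E_{P_1}e^2+\mathbb E_{P_2}e^2)}\le\sigma\sqrt S.
$$
Therefore $\sqrt S\le\eta\sigma$. ∎

## 4. Proof of Theorem 1

**Proposition 5 (one-sided errors).** If $e\ge0$, then for every $\nu$,
$$
v^\star-J^\star(\mu',\nu)\le\min\{4\eta\sigma^2,\sigma\}.
$$

*Proof.* Let $R=P^{\mu',\nu}$ and $K=\mathrm{KL}(R\|P')$. The law $R$ need not be unilateral. By (4),
$$
\begin{aligned}
v^\star-J^\star(\mu',\nu^\star)&=\eta^{-1}\mathrm{KL}(P_1\|P^\star),\\
J^\star(\mu',\nu^\star)-J^\star(\mu',\nu)&=\eta^{-1}[\mathrm{KL}(P_1\|P')-K]+\mathbb E_{P_1}e-\mathbb E_Re.
\end{aligned}
$$
By (5), $\mathrm{KL}(P_1\|P^\star)+\mathrm{KL}(P_1\|P')\le S$. The triangle inequality through $P'$ then gives $\mathrm{Hel}(P_1,R)\le\sqrt S+\sqrt K$. Adding the two lines and applying (2),
$$
v^\star-J^\star(\mu',\nu)\le\Big(\frac S\eta+2\sigma\sqrt S\Big)+\Big(2\sigma\sqrt K-\frac K\eta\Big).
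$$
The first bracket is at most $3\eta\sigma^2$ by Lemma 4. The second is at most $\eta\sigma^2$ for every $K\ge0$.

The other bound is the usual pessimism argument:
$$
J^\star(\mu',\nu)\ge J'(\mu',\nu)\ge v'\ge J'(\mu^\star,\nu')\ge v^\star-\mathbb E_{P_2}e\ge v^\star-\sigma.\qquad∎
$$

**Proposition 6 (two-sided errors).** If $|e|\le2$, then
$$
\mathrm{Gap}(\mu',\nu')\le\min\{8,\ 14\,\omega\eta\sigma^2,\ 24\,\omega\sigma\}.
$$

*Proof.* Fix $\nu$. In this proof, $\mathbb E$ denotes expectation over $(x,a)\sim\rho\times\mu^\star$. Put
$$
w=\frac{\mu'(a|x)}{\mu^\star(a|x)},\qquad u(x,a)=\sum_b(\nu'-\nu)(b|x)\,e(x,a,b),
$$
and let $K=\mathbb E\,\mathrm{KL}(\nu(\cdot|x)\|\nu'(\cdot|x))$. Then $|u|\le4$, and $\mathbb Eu^2\le4\sigma^2$ by Jensen's inequality. Also $\mathbb E[(w-1)\log w]\le S$, since the left side is player 1's share of $S$.

By (4), player 2's gain from deviating to $\nu$ is
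$$
J^\star(\mu',\nu')-J^\star(\mu',\nu)=\mathbb E[wu]-\frac K\eta=\Big(\mathbb Eu-\frac K\eta\Big)+\mathbb E[(w-1)u].\tag{6}
$$
The middle expression is at most $4$. We bound the right side in three parts, with $\Lambda=1+\eta$.

*The bracket.* We have $\mathbb Eu=\mathbb E_{P_2}e-\mathbb E_{P^{\mu^\star,\nu}}e$. Both laws are unilateral, and $\mathrm{KL}(P^{\mu^\star,\nu}\|P_2)=K$. So $\mathbb Eu\le2\sigma$, and $\mathbb Eu\le2\sigma\sqrt K$ by (1). Thus
$$
\mathbb Eu-K/\eta\le\min\{\eta\sigma^2,2\sigma\}.
$$

*The region $w>\Lambda$.* By Lemma 4,
$$
\mathbb E[(w-1)|u|;\,w>\Lambda]\le\frac{4S}{\log\Lambda}\le\omega\min\{4\eta\sigma^2,8\sigma\}.
$$

*The region $w\le\Lambda$.* Here $(w-1)^2\le\Lambda(w-1)\log w$ by (3). Also $(w-1)^2\le1+(\Lambda-1)w$, and $\mathbb Ew=1$. Hence $\mathbb E[(w-1)^2;\,w\le\Lambda]\le\Lambda\min\{S,1\}$. By Cauchy–Schwarz, Lemma 4 and $\sqrt\Lambda\le\omega$,
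$$
\mathbb E[|w-1||u|;\,w\le\Lambda]\le\omega\min\{2\eta\sigma^2,2\sigma\}.
$$

Since $\omega\ge1$, the quantity in (6) is at most $\min\{4,7\omega\eta\sigma^2,12\omega\sigma\}$. The same bound holds for player 1 by symmetry. The gap is the sum of the two maximal gains. ∎

*Proof of Theorem 1.* Work on the event of Lemma 3. Each of $g^\star-\underline g$, $\overline g-g^\star$ and $|g^\star-\hat g|$ lies between $0$ and $\min\{2,4\sqrt{\ell/n}\,D\}$. So each has $\mathcal U$-norm at most $4\sqrt\tau$.

For (a), apply Proposition 5 to $\underline g$, and apply it with the players exchanged to $\overline g$. Adding the two bounds gives $\mathrm{Gap}\le\min\{128\eta\tau,8\sqrt\tau\}$.

For (b), Proposition 6 with $e=g^\star-\hat g$ gives $\mathrm{Gap}\le\min\{8,224\,\omega\eta\tau,96\,\omega\sqrt\tau\}$. ∎

## 5. Proof of Theorem 2

### 5.1 From two matrices to a learning problem

Put
$$
k=\lfloor\log_2N\rfloor\ge2,\qquad d=8k,\qquad t=\frac{16}C,\qquad y=\frac k{8nt}.
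$$
Since $k\ge\log N$ for integers $N\ge4$, we have $\tau_0/128\le y\le1$.

Fix a $k$-dimensional linear code $\Theta\subset\mathbb F_2^d$ whose nonzero words have weight at least $d/4$. Such a code exists by the Gilbert–Varshamov argument. Indeed, under a random generator matrix, each nonzero message has weight below $d/4$ with probability at most $e^{-d/8}$, and $2^ke^{-k}<1$.

Suppose we are given a reference distribution $\pi_0$ on $\{1,2,3\}$ and matrices $G_0,G_1\in[-1,1]^{3\times3}$. Suppose that $\Delta=G_1-G_0$ satisfies
$$
\Delta(3,1)=0,\qquad\Delta(1,1)=\gamma>0.
$$
Let $p=\min\{1,y/\gamma^2\}$, and build an instance as follows.

- The contexts are $0,1,\dots,d$, with $\rho(0)=1-p$ and $\rho(j)=p/d$ for $j\ge1$.
- The class is $\{g_\theta:\theta\in\Theta\}$, where $g_\theta(0,\cdot,\cdot)=0$ and $g_\theta(j,\cdot,\cdot)=G_{\theta_j}$.
- In the data, player 2 always plays 1. Player 1 plays 1 with probability $t$ and plays 3 otherwise.
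- The noise is standard Gaussian.

For $\theta\ne\theta'$, we have
$$
pt\gamma^2/4\le\|g_\theta-g_{\theta'}\|_{\rm b}^2\le pt\gamma^2.\tag{7}
$$

**Lemma 7.**

1. Suppose that at each context $j\ge1$, every unilateral deviation from the true equilibrium satisfies $\mathbb E\Delta(a,b)^2\le4\gamma^2$. Then the instance is an $(N,C)$-instance.
2. Every estimator of a uniformly random $\theta\in\Theta$ errs with probability at least $0.4$.
3. Suppose $\gamma\le1/50$ and the truth is $\theta=0$. Then with probability at least $1/3$, $g_0$ is not a least-squares minimizer.

*Proof.* (1) We have $D=0$ at context $0$. By (7), $D^2(j,a,b)\le4\Delta(a,b)^2/(pt\gamma^2)$ for $j\ge1$. Thus $\|D\|_{\mathcal U}^2\le16/t=C$.

(2) By (7), the KL divergence between any two data laws is at most $npt\gamma^2/2\le k/16$. By Fano's inequality, the error probability is at least
$$
1-\frac{k/16+\log2}{k\log2}>0.4 .
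$$

(3) Let $n_j$ be the number of samples equal to $(j,1,1)$. Under truth $\theta$, for every $\zeta\in\Theta$,
$$
L(g_{\theta+\zeta})-L(g_\theta)=\sum_{j:\zeta_j=1}W_j.
$$
Given the design, the $W_j$ are independent with laws $\mathcal N(n_j\gamma^2,4n_j\gamma^2)$. Their joint law does not depend on $\theta$. So the probability that the truth is the unique minimizer does not depend on $\theta$, and it is at most $0.6$ by part 2.

Almost surely, a tie with the truth requires some $\zeta\ne0$ with $n_j=0$ throughout its support. This has probability at most $2^ke^{-npt/4}$.

If $p=1$, then $npt=16n/C\ge16\log N\ge16k\log2$. If $p<1$, then $npt=k/(8\gamma^2)\ge16k\log2$. So the tie probability is at most $2^{-3k}\le1/64$. Finally, $0.4-1/64>1/3$. ∎

In what follows, $\varphi=(1,-1,0)$. The gap of a contextual game is the $\rho$-average of the nonnegative gaps at its contexts.

### 5.2 Proof of part (a)

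Take $\pi_0$ uniform and $\gamma=\sqrt y$, so that $p=1$. Let $G_1(a,b)=\gamma\varphi(a)/2$ and $G_0=-G_1$. Since $|\Delta|\le\gamma$, Lemma 7(1) applies to every $\theta$.

Let $F(s)=\log\frac{1+2\cosh s}3$. On $[0,1]$ we have $F(s)\ge\log(1+s^2/3)\ge s^2/4$. By convexity, $F(s)\ge\min\{s^2,s\}/4$ for all $s\ge0$.

In the game $\pm\gamma\varphi(a)/2$, any pair $(\mu,\nu)$ has gap at least $\eta^{-1}F(\eta\gamma/2)\mp\frac\gamma2\mathbb E_\mu\varphi$. Its gaps in $G_0$ and $G_1$ therefore sum to at least
$$
2\eta^{-1}F(\eta\gamma/2)\ge M(y)/8.
$$
Distinct codewords differ on at least a quarter of the contexts. So any policy pair has gap below $M(y)/64$ for at most one $\theta$, and a learner that achieves such a gap identifies $\theta$.

By Lemma 7(2), for some $\theta$ the gap is at least $M(y)/64\ge M(\tau_0)/8192$ with probability at least $0.4$. ∎

### 5.3 A game on which Plug-in fails

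The idea is that a small error tilts player 1's strategy, which draws player 2 onto a rare action. That action can be punished through a single entry of the matrix. The entry has appreciable probability only when both players deviate, so unilateral coverage barely constrains it.

Let $\eta\ge1000$ and $q\in[1/\log\eta,\,1/2]$. Put
$$
\lambda=\eta^{-2},\qquad\pi_0=\Big(\frac{1-\lambda}2,\frac{1-\lambda}2,\lambda\Big),\qquad\psi=(-\lambda,-\lambda,1-\lambda).
$$
Both $\varphi$ and $\psi$ have mean zero under $\pi_0$, and $\mathbb E_{\pi_0}\psi^2\le\lambda$. Define
$$
\mu'\propto\pi_0e^{\varphi},\qquad\nu'=\Big(\frac{1-q}2,\frac{1-q}2,q\Big),\qquad\beta=\mathbb E_{\mu'}\varphi\ge(1-\lambda)\tanh1\ge\frac12,
$$
$$
\kappa=\frac1{\eta\beta}\log\frac{q(1-\lambda)}{(1-q)\lambda},\qquad\alpha=\frac1\eta+\kappa(q-\lambda).
$$
Then
$$
0<\kappa\le\frac{4\log\eta}\eta,\qquad\frac1\eta\le\alpha\le\frac{5q\log\eta}\eta\le\frac1{50}.\tag{8}
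$$
The two matrices are
$$
\begin{aligned}
G_0(a,b)&=-\kappa\varphi(a)\psi(b)+\tfrac12\psi(a)\psi(b),\\
G_1(a,b)&=-\kappa\varphi(a)\psi(b)+\alpha\varphi(a)-\tfrac12\lambda(1-\lambda).
\end{aligned}
$$
Their entries lie in $[-1,1]$. Direct substitution gives $\Delta(3,1)=0$ and $\gamma=\Delta(1,1)=\alpha-\lambda/2$.

**The equilibrium of $G_0$** is $(\pi_0,\pi_0)$, with value $0$. This is because every row and every column has mean zero under $\pi_0$.

**The equilibrium of $G_1$** is $(\mu',\nu')$. Against $\nu'$, row $a$ earns $(\alpha-\kappa(q-\lambda))\varphi(a)=\varphi(a)/\eta$, up to a constant. So the best response is $\mu'$. Against $\mu'$, the best response is proportional to $\pi_0e^{\eta\kappa\beta\psi}$, which is $\nu'$ by the choice of $\kappa$.

**Coverage.** Every row and every column of $\Delta$ has $L^2(\pi_0)$ norm at most
$$
\alpha+\frac{\sqrt\lambda}2+\frac\lambda2=\gamma+\lambda+\frac1{2\eta}\le2\gamma.
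$$
So Lemma 7(1) applies when the truth is $\theta=0$.

**Exploitability.** Suppose $\nu(3)\ge q/2$. Player 1 can deviate to action 3 at regularization cost $\eta^{-1}\log(1/\lambda)$. Since $G_0$ has value $0$, for every $\mu$,
$$
\mathrm{Gap}_{G_0}(\mu,\nu)\ge\frac{(1-\lambda)(\nu(3)-\lambda)}2-\frac{2\log\eta}\eta\ge\frac q4-\lambda-\frac{2\log\eta}\eta\ge\frac q8.\tag{9}
$$
The last step uses $\eta^{-2}\log\eta+2\eta^{-1}\log^2\eta\le1/8$ for $\eta\ge1000$.

### 5.4 Proof of part (b)

If $\eta<1000$, then $\omega\le145$ and the claim follows from part (a).

Otherwise, use the matrices of Section 5.3 with truth $\theta=0$. By Lemma 7(3), with probability at least $1/3$, the estimate $\hat g$ equals $G_1$ on contexts of total mass at least $p/4$. Plug-in plays $(\mu',\nu')$ there, so (9) gives
$$
\mathrm{Gap}\ge pq/32.\tag{10}
$$
We choose $q$ according to two cases.

- If $\eta\sqrt y\le5$, take $q=1/\log\eta$. By (8), $\gamma\le5/\eta$. So $pq\ge\eta^2y/(25\log\eta)$.
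- If $\eta\sqrt y>5$, take $q=\min\{1/2,\ \eta\sqrt y/(5\log\eta)\}$. By (8), $\gamma\le\sqrt y$. So $p=1$ and $pq=q$.

Since $\eta/\log\eta\ge\omega$, both cases give $pq\ge\frac1{25}\min\{1,\omega M(y)\}$. The claim follows from $y\ge\tau_0/128$. ∎

### 5.5 Proof of part (c)

Take $q=1/\log\eta$ and let $(\mu,\nu)=\Phi(G_1,\pi_0)$.

If $\nu(3)\ge q/2$, then (10) holds by the same argument, with $p\ge\min\{1,\eta^2y/25\}$. This gives the claim.

If $\nu(3)<q/2$, use a single context and the class $\{G_1\}$, for which $D=0$. By (4) and $\mathrm{KL}\ge\mathrm{Hel}^2$,
$$
\mathrm{Gap}\ge\frac{\mathrm{KL}(\nu\|\nu')}\eta\ge\frac{(\sqrt q-\sqrt{q/2})^2}\eta\ge\frac1{12\,\eta\log\eta}.\qquad∎
$$

## 6. Markov games

Consider a zero-sum Markov game with horizon $H$, rewards $r_h\in[-1,1]$ and transition kernels $\mathbb P_h$. Policies are Markov, and the KL penalties are charged at every step.

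Now $P^{\mu,\nu}$ denotes the law of the trajectory $(z_1,\dots,z_H)$, and the payoff is $g=\sum_hr_h(z_h)$. The gap and the norm $\|\cdot\|_{\mathcal U}$ are defined as before. The equilibrium is obtained by backward induction:
$$
V_{H+1}=0,\qquad Q_h=r_h+\mathbb P_hV_{h+1},\qquad V_h(x)=\mathrm{val}\,Q_h(x,\cdot,\cdot).
$$
Here $\mathrm{val}$ is the value of the regularized matrix game. It lies between the smallest and largest entries of the matrix.

For each $h$, the learner has an independent batch of $n$ i.i.d. transitions with 1-sub-Gaussian reward noise. It also has a class $\mathcal F_h$ of at most $N$ functions with values in $[-H,H]$. Define $D_h$ from $\mathcal F_h$ and the law of batch $h$. As in [4], assume $\|D_h(z_h)\|_{\mathcal U}^2\le C$ for all $h$.

**Pessimistic value iteration.** Put $\ell_H=\log(4HN/\delta)$ and $\underline V_{H+1}=0$. For $h=H,\dots,1$:

1. Regress the observed reward plus $\underline V_{h+1}(x_{h+1})$ on $\mathcal F_h$. Form the set $\mathcal V$ of Section 2 using $\ell_H$, computing losses after dividing functions and targets by $2H$.
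2. Let $\underline Q_h$ be the pointwise minimum over this set, and let $\underline V_h=\mathrm{val}\,\underline Q_h$.

Player 1 uses its equilibrium strategies for the matrices $\underline Q_h(x,\cdot,\cdot)$. Player 2's policy comes from the symmetric pass with maxima.

We assume completeness in the form used in [4]: $r_h+\mathbb P_hV\in\mathcal F_h$ for every $V$ that the algorithm produces at step $h+1$. This condition refers to each algorithm's own iterates.

**Theorem 8.**

- (a) For every $\eta>0$, with probability at least $1-\delta$, pessimistic value iteration has
$$
\mathrm{Gap}\le\min\Big\{\frac{512\,\eta H^4C\ell_H}n,\ 16H^2\sqrt{\frac{C\ell_H}n}\Big\}.
$$
- (b) Let $\eta\ge12$ and $n\le e^{\eta/4}/2$. There is an instance with $H=2$, $N=2$, $C=8$ and rewards in $[0,1]$ that satisfies completeness for both plug-in and pessimistic value iteration. On it, any algorithm that plays the equilibrium of the least-squares fit at the last step has $\mathrm{Gap}\ge1/8$ with probability at least $1/3$.

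Splitting $n$ trajectories into $H$ batches turns (a) into $O(\eta H^5C\ell_H/n)$. This is the rate of [4], with no restriction on $\eta$ or on the reference policy. Part (b) applies to the algorithm ROSE of [4]. It shows that the sample complexity of ROSE is not polynomial in $\eta$ once the side condition is dropped.

*Proof of (a).* Identity (5) holds for trajectory laws, because the transition probabilities cancel in likelihood ratios. Identity (4) also holds: apply the one-step identity to $Q_h(x_h,\cdot,\cdot)$, take expectations, and telescope over $h$. The proofs of Lemma 4 and Proposition 5 use no other property of the game, so both results hold for Markov games.

Condition on the batches after step $h$. Then $\underline V_{h+1}$ is fixed and bounded by $H$, so the regression noise is $2H$-sub-Gaussian. Apply Lemma 3 to all $2H$ regressions. With probability at least $1-\delta$,
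$$
0\le e_h:=r_h+\mathbb P_h\underline V_{h+1}-\underline Q_h\le8H\sqrt{\ell_H/n}\,D_h\qquad\text{for all }h,
$$
and the symmetric bounds hold for the upper pass.

By the definition of $e_h$, the functions $\underline Q_h$ are exactly the equilibrium $Q$-functions of the game with the true transitions and rewards $r_h-e_h$. Proposition 5 therefore applies with $e=\sum_he_h(z_h)\ge0$. The triangle inequality gives $\sigma\le8H^2\sqrt{C\ell_H/n}$. Adding the symmetric bound for player 2 proves the claim. ∎

*Proof of (b).* The actions are $\{0,1\}$ and the reference policy is uniform. At step 1 there is one state and the reward is zero. Player 2's action selects the next state, $x_0$ or $x_1$. The true reward at step 2 is
$$
r(x_0,\cdot,\cdot)=\tfrac14,\qquad r(x_1,0,\cdot)=\tfrac12,\qquad r(x_1,1,\cdot)=0.
$$
Let $B=\{(x_1,1,0),(x_1,1,1)\}$. Define an alternative reward by $r'=1$ on $B$ and $r'=r+1/(4\sqrt n)$ off $B$.

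Let $\mathcal F_h$ consist of the step-$h$ equilibrium $Q$-functions for $r$ and $r'$. Since $r\le r'$, both algorithms use either $r$ or $r'$ at step 2. So completeness holds for both.

*Coverage.* We have $V_2^\star(x_1)\ge\frac12-\frac{\log2}\eta\ge\frac14$. Hence $v^\star\ge\frac14$, and $\nu^\star$ selects $x_1$ with probability at most $2e^{-\eta/4}$. Also $\mu^\star(1|x_1)\le e^{-\eta/2}$. So every unilateral law gives $B$ probability at most $2e^{-\eta/4}$.

Let the behavior policy be uniform, except that player 1 plays 1 at $x_1$ with probability $e^{-\eta/4}$. Each point of $B$ then has data probability $e^{-\eta/4}/4$, and every other point has data probability at least $1/8$. All unilateral density ratios at each step are therefore at most $8$. For two-element classes this gives $\|D_h\|_{\mathcal U}^2\le8$.

*Failure.* With probability at least $1-ne^{-\eta/4}/2\ge3/4$, no sample falls in $B$. On this event, least squares strictly prefers $r'$ if and only if $n^{-1/2}\sum_i\xi_i>1/8$. For standard Gaussian noise this has probability above $0.45$. So $r'$ is selected with probability above $1/3$.

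In that case $\hat\mu(0|x_1)\le e^{-\eta/4}$. Let $\nu$ select $x_1$ and then play uniformly. For $\eta\ge12$,
$$
J^\star(\hat\mu,\nu)\le\tfrac12e^{-\eta/4}+\frac{\log2}\eta\le\tfrac18.
$$
Thus $\mathrm{Gap}\ge v^\star-\frac18\ge\frac18$. ∎

## 7. General-sum games

Consider a contextual game with $m$ players. Player $i$ has payoff $g_i^\star\in\mathcal G_i$, with the class size, range and noise as in Section 1. For a product policy $\pi$, let $\mathrm{Reg}_i(\pi;g)$ be player $i$'s largest gain from deviating when its utility is $\mathbb E_\pi g-\eta^{-1}\mathbb E_x\mathrm{KL}(\pi_i\|\pi_{0,i})$.

Assume that some regularized Nash equilibrium $\pi^\star$ satisfies
$$
\mathbb E_{\mu,\pi^\star_{-i}}(g-g_i^\star)^2\le C\|g-g_i^\star\|_{\rm b}^2\qquad\text{for all }i,\ \mu,\text{ and }g\in\mathcal G_i.\tag{11}
$$
Both $D^2$ and density-ratio unilateral coverage imply (11).

Define $\mathcal V_i$ and $\tau$ as in Section 2, with $\delta/m$ in place of $\delta$. Following the gap-minimization principle of [10], let $\hat\pi$ minimize
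$$
\Psi(\pi)=\sum_i\max_{g\in\mathcal V_i}\mathrm{Reg}_i(\pi;g)
$$
over product policies, up to an error $\varepsilon$. We make no claim that this step is computationally efficient.

**Theorem 9.** With probability at least $1-\delta$,
$$
\sum_i\mathrm{Reg}_i(\hat\pi;g_i^\star)\le16\,m\,M(\tau)+\varepsilon.
$$

*Proof.* Work on the event that Lemma 3 holds for all players. The left side is at most $\Psi(\hat\pi)\le\Psi(\pi^\star)+\varepsilon$.

Fix $i$, a payoff $g\in\mathcal V_i$ and a deviation $\mu$. Put $f=g-g_i^\star$, $K=\mathbb E_x\mathrm{KL}(\mu\|\pi_i^\star)$ and $\sigma=4\sqrt\tau$. By the Gibbs identity, the gain from this deviation under $g$ is
$$
\mathbb E_{\mu,\pi_{-i}^\star}f-\mathbb E_{\pi^\star}f-K/\eta.
$$
By (11), Lemma 3 and $|f|\le2$, the second moment of $f$ is at most $\sigma^2$ under both laws. By (1), the gain is at most
$$
\min\{2\sigma\sqrt K-K/\eta,\ 2\sigma\}\le\min\{\eta\sigma^2,2\sigma\}\le16M(\tau).
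$$
Summing over players bounds $\Psi(\pi^\star)$. ∎

In the setting of [5], payoffs lie in $[0,1]$, so $\pi_j^\star\le e^\eta\pi_{0,j}$. Their assumption therefore implies (11) with $C\le e^{\eta(m-1)}C_{\rm ref}$. Theorem 9 thus recovers their rate with a different algorithm. When the data cover the unilateral deviations from an equilibrium, it has no exponential factor.

## References

1. Y. Zhang, C. Chen, N. Jiang. *Beyond Pessimism: Offline Learning in KL-regularized Games.* arXiv:2604.06738.
2. C. Ye, W. Xiong, Y. Zhang, N. Jiang, T. Zhang. *Online Iterative Reinforcement Learning from Human Feedback with General Preference Model.* arXiv:2402.07314.
3. A. Nayak, T. Yang, O. Yağan, G. Joshi, Y. Chi. *Achieving Logarithmic Regret in KL-Regularized Zero-Sum Markov Games.* arXiv:2510.13060.
4. C. Chen, Y. Zhang, X. Liu, Z. Xie, S. D. Liu, N. Jiang. *Offline Two-Player Zero-Sum Markov Games with KL Regularization.* ICML 2026; arXiv:2605.13025.
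5. C. Chen, Y. Zhang. *Pessimism-Free Offline Learning in General-Sum Games via KL Regularization.* arXiv:2605.00264.
6. Q. Zhao, K. Ji, H. Zhao, T. Zhang, Q. Gu. *Towards a Sharp Analysis of Offline Policy Learning for f-Divergence-Regularized Contextual Bandits.* ICLR 2026; arXiv:2502.06051.
7. K. Ji, Q. Di, H. Zhao, Q. Zhao, Q. Gu. *On the Optimal Sample Complexity of Offline Multi-Armed Bandits with KL Regularization.* arXiv:2605.02141.
8. Q. Cui, S. S. Du. *When Are Offline Two-Player Zero-Sum Markov Games Solvable?* NeurIPS 2022.
9. H. Zhong, W. Xiong, J. Tan, L. Wang, T. Zhang, Z. Wang, Z. Yang. *Pessimistic Minimax Value Iteration: Provably Efficient Equilibrium Learning from Offline Datasets.* ICML 2022.
10. Y. Zhang, Y. Bai, N. Jiang. *Offline Learning in Markov Games with General Function Approximation.* ICML 2023.
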